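\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\one}{\mathbf 1}
\newcommand{\bff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\cG}{\mathcal G}
\newcommand{\dist}{\operatorname{dist}}

\title[Stability of Young's inequality]{Stability of Young's Inequality for $\R^d$ by Weak Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Christ's theorem that near-extremizers of Young's
convolution inequality are close to extremizers, for complex-valued functions,
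in all dimensions and for all non-endpoint exponents. It uses no
additive combinatorics, rearrangements, or spectral analysis.
\end{abstract}
\maketitle

\section{Introduction}

Let $d\ge1$, and let $p,q,\rho\in(1,\infty)$ be related by
$\rho^{-1}=p^{-1}+q^{-1}-1$. Beckner \cite{beckner} and Brascamp and Lieb
\cite{BL} found the best constant in Young's inequality on $\R^d$:
\begin{equation}\label{eq:young}
\norm{f*g}_\rho\le A\norm{f}_p\norm{g}_q,\qquad
A=(C_pC_qC_{\rho'})^d,\qquad C_t^2=\frac{t^{1/t}}{(t')^{1/t'}},
\end{equation}
where $t'=t/(t-1)$. Call $(F,G)$ an extremizing pair if $F,G$ are nonzero and give
equality in \eqref{eq:young}. These pairs are known \cite{BL}, \cite{lieb90} to be
the nonzero multiples of
\[
F(y)=e^{i\xi\cdot y-p'|L(y-u)|^2},\qquad G(y)=e^{i\xi\cdot y-q'|L(y-v)|^2},
\]
with $\xi,u,v\in\R^d$ and $L\in GL(d,\R)$.

Our purpose is to give a simple proof of the following theorem of Christ
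\cite{christ11}, \cite{christ19}.

\begin{theorem}\label{thm:main}
Let $d,p,q,\rho$ be as above. To each $\eps>0$ there corresponds $\delta>0$ such that
whenever nonzero complex-valued functions $f\in L^p(\R^d)$, $g\in L^q(\R^d)$ satisfy
\[
\norm{f*g}_\rho\ge(1-\delta)A\norm{f}_p\norm{g}_q,
\]
some extremizing pair $(F,G)$ satisfies
\[
\norm{f-F}_p\le\eps\norm{f}_p,\qquad \norm{g-G}_q\le\eps\norm{g}_q .
\]
\end{theorem}

The proof in \cite{christ11} treats $d=1$ by rearrangement and an inverse
Riesz--Sobolev theorem \cite{christRS}, which rests on additive combinatorics. It
reaches higher dimensions and complex-valued functions by solving approximate
functional equations. Bennett and Christ \cite{BC} obtain stability for
Brascamp--Lieb inequalities with all exponents below $2$ from the sharpened
Hausdorff--Young inequality \cite{christHY}, whose proof also uses additive
combinatorics.

The closest work is that of Ammari \cite{ammari} and of Ammari and Figalli \cite{AF}.
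They prove sharp quantitative stability for large classes of Brascamp--Lieb
inequalities, including \eqref{eq:young}, for nonnegative functions. Near the
Gaussians they analyze the second variation and establish a spectral gap by means of
Hermite expansions. The passage from local to global in \cite{AF} is made by
convolving with Gaussians until the distance to the Gaussian family reaches a prescribed
small value. We take this passage from them, in \S\ref{sec:path} and
\S\ref{sec:precompact}. Flows were stopped in this way earlier, for other inequalities, in
\cite{christRS17} and \cite{DEFFL}.

The simplification offered here has two parts. First, the entire local analysis is
replaced by an elementary observation about weak limits (\S\ref{sec:weak}). If an
extremizing sequence loses an amount $s$ of norm in its weak limit, then the value of
the functional drops by at least $s$, while the remainders can restore only
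$O(s^\kappa)$, with $\kappa>1$. So $s$ is either zero or bounded below.
Splitting off the weak limit is in the spirit of Lieb's method of the missing mass
\cite{lieb83}, \cite{brezislieb}; uniform convexity takes the place of almost everywhere
convergence. Second, the phases of complex-valued functions are also handled by
taking weak limits (\S\ref{sec:complex}), so that no approximate functional equation has
to be solved. All dimensions are treated at once.

Apart from basic real analysis, we quote only \eqref{eq:young}, the description of its
nonnegative cases of equality (also an input in \cite{christ11}), and the uniform
convexity of $L^p$. Like that of \cite{christ11}, and unlike those of \cite{ammari} and
\cite{AF}, our argument gives no rate for $\delta$ in terms of $\eps$.

Throughout, $C$ and $c$ denote positive finite constants depending only on $d$ and the
exponents, and $\rightharpoonup$ denotes weak convergence. Subsequences are not
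relabeled.

\section{Extremizing sequences}

Put $(p_1,p_2,p_3)=(p,q,\rho')$, so that
\begin{equation}\label{eq:exponents}
p_j\in(1,\infty),\qquad p_1^{-1}+p_2^{-1}+p_3^{-1}=2 .
\end{equation}
Let $\Sigma=\{x\in(\R^d)^3: x_1+x_2+x_3=0\}$. Any two of $x_1,x_2,x_3$ are
coordinates on $\Sigma$, and the translation-invariant measure
$d\mu=A^{-1}dx_i\,dx_j$ is the same for all choices of $i\ne j$. For a triple
$\bff=(f_1,f_2,f_3)$ with $f_j\in L^{p_j}(\R^d)$, set
$\norm{\bff}=\max_j\norm{f_j}_{p_j}$ and
\[
\Lambda(\bff)=\int_\Sigma f_1(x_1)f_2(x_2)f_3(x_3)\,d\mu(x)
=A^{-1}\int_{\R^d}(f_1*f_2)(y)f_3(-y)\,dy .
\]
By duality, \eqref{eq:young} says that
\begin{equation}\label{eq:tri}
|\Lambda(\bff)|\le\norm{f_1}_{p_1}\norm{f_2}_{p_2}\norm{f_3}_{p_3}.
\end{equation}

\begin{definition}
A triple $\bff$ is \emph{normalized} if $\norm{f_j}_{p_j}=1$ for each $j$. An
\emph{extremizer} is a normalized triple with $\Lambda(\bff)=1$. An
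\emph{extremizing sequence} is a sequence of normalized triples
$\bff_n=(f_{1,n},f_{2,n},f_{3,n})$ with $\Lambda(\bff_n)\to1$.
\end{definition}

The \emph{affine symmetries}
\[
(S\bff)_j(y)=|\det L|^{1/p_j}f_j(Ly+v_j),\qquad L\in GL(d,\R),\quad v\in\Sigma,
\]
form a group. A \emph{modulation} multiplies all three functions by the same character
$e^{i\xi\cdot y}$. By a \emph{symmetry} we mean any composition of maps of these two
kinds. Symmetries are linear and invertible, and they preserve $\Lambda$ and each of the
three norms.

Let $\cG$ be the set of nonnegative extremizers. Its description is classical; see
\cite{BL}, \cite{lieb90}, or \cite[Theorem 4.2]{LL}.

\begin{proposition}\label{prop:equality}
Let $\Phi$ be the normalized triple $\Phi_j(y)=c_je^{-p_j'|y|^2}$, $c_j>0$. Then
$\cG$ is the orbit of $\Phi$ under the affine symmetries.
\end{proposition}

We will prove the following form of Theorem~\ref{thm:main}.

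\begin{proposition}\label{prop:main}
Every extremizing sequence has a subsequence $(\bff_n)$ for which there are symmetries
$S_n$ such that $S_n\bff_n$ converges in norm.
\end{proposition}

\begin{proof}[Deduction of Theorem~\ref{thm:main}]
If the theorem fails for some $\eps$, there are pairs $(f_n,g_n)$ of unit vectors with
$\norm{f_n*g_n}_\rho\to A$, none of which is within $\eps$ of an extremizing pair.
By duality there are $h_n$ such that $\bff_n=(f_n,g_n,h_n)$ is an extremizing
sequence. Along a subsequence $S_n\bff_n\to\bF$, and $\bF$ is an extremizer by
continuity. Then $S_n^{-1}\bF$ is an extremizer, so its first two components form an
extremizing pair. Since $\norm{\bff_n-S_n^{-1}\bF}\to0$, this is a contradiction.
\end{proof}

\section{Weak limits cannot lose only a little norm}\label{sec:weak}

\begin{proposition}\label{prop:gap}
There exists $s_0\in(0,1)$ such that the following holds. If a real-valued extremizing
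sequence $(\bff_n)$ converges weakly to $\bF$, and $\norm{F_j}_{p_j}\ge1-s_0$ for each
$j$, then $\bff_n\to\bF$ in norm.
\end{proposition}

Write $m_j=\max(2,p_j)$. We use uniform convexity in the form
\begin{equation}\label{eq:convex}
\Big\|\frac{f+g}2\Big\|_{p_j}^{m_j}+c\,\norm{f-g}_{p_j}^{m_j}\le1
\qquad\text{if }\norm{f}_{p_j},\norm{g}_{p_j}\le1 .
\end{equation}
This holds with $c=2^{-p_j}$ for $p_j\ge2$ by Clarkson's inequality \cite{clarkson}, and
with $c=(p_j-1)/4$ for $p_j\le2$ by the inequality of Ball, Carlen and Lieb \cite{BCL}.
We also need the local compactness of convolution.

\begin{lemma}\label{lem:local}
Let $F\in L^{p_1}$, let $u_n\rightharpoonup0$ in $L^{p_2}$, and let $w_n$ be bounded in
$L^{p_3}$ and supported in a fixed ball. Then $\Lambda(F,u_n,w_n)\to0$. The same is true
with the indices permuted.
\end{lemma}

\begin{proof}
By \eqref{eq:tri} and density we may take $F$ bounded with compact support. Then
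$F*u_n\to0$ pointwise and boundedly, hence in $L^{p_3'}$ of any ball. Apply H\"older's
inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Put $u_{j,n}=f_{j,n}-F_j\rightharpoonup0$ and $s=1-\min_j\norm{F_j}_{p_j}\in[0,1]$.
Thus $1-\norm{F_j}_{p_j}^t\le ts$ for every $t\ge1$.

The remainders obey two bounds, both consequences of the weak lower semicontinuity of
norms. Since $\frac12(f_{j,n}+F_j)\rightharpoonup F_j$, \eqref{eq:convex} gives
\begin{equation}\label{eq:whole}
\limsup_{n}\norm{u_{j,n}}_{p_j}\le C\big(1-\norm{F_j}_{p_j}^{m_j}\big)^{1/m_j}
\le Cs^{1/m_j}.
\end{equation}
Next let $B$ be the ball of radius $R$ about the origin. Since
$\norm{\one_{B^c}f_{j,n}}_{p_j}^{p_j}=1-\norm{\one_Bf_{j,n}}_{p_j}^{p_j}$,
\[
\limsup_n\norm{\one_{B^c}u_{j,n}}_{p_j}
\le\big(1-\norm{\one_BF_j}_{p_j}^{p_j}\big)^{1/p_j}+\norm{\one_{B^c}F_j}_{p_j},
\]
and therefore
\begin{equation}\label{eq:tail}
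\limsup_{R\to\infty}\,\limsup_n\norm{\one_{B^c}u_{j,n}}_{p_j}\le Cs^{1/p_j}.
\end{equation}

Now substitute $f_{j,n}=F_j+u_{j,n}$ in $\Lambda(\bff_n)$, and sort the eight resulting
terms by the number of remainders they contain.

\emph{No remainder.} By \eqref{eq:tri}, $|\Lambda(\bF)|\le1-s$.

\emph{One remainder.} These terms tend to $0$ by weak convergence.

\emph{Two remainders.} For fixed $R$, two applications of Lemma~\ref{lem:local} give
\begin{align*}
\Lambda(F_1,u_{2,n},u_{3,n})
&=\Lambda(F_1,u_{2,n},\one_{B^c}u_{3,n})+o(1)\\
&=\Lambda(F_1,\one_{B^c}u_{2,n},\one_{B^c}u_{3,n})+o(1).
\end{align*}
Letting $n\to\infty$ and then $R\to\infty$, we get from \eqref{eq:tri} and
\eqref{eq:tail} that
\[
\limsup_n|\Lambda(F_1,u_{2,n},u_{3,n})|\le Cs^{1/p_2+1/p_3}=Cs^{2-1/p_1}.
\]
The other two terms are alike. Each exponent $2-1/p_j$ exceeds $1$.

\emph{Three remainders.} By \eqref{eq:tri} and \eqref{eq:whole},
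\[
\limsup_n|\Lambda(u_{1,n},u_{2,n},u_{3,n})|\le Cs^{1/m_1+1/m_2+1/m_3}.
\]
By \eqref{eq:exponents}, at least two of the $p_j$ are less than $2$. So two of the $m_j$
equal $2$, and this exponent also exceeds $1$.

Since $\Lambda(\bff_n)\to1$, we conclude that
\[
1\le1-s+Cs^\kappa
\]
for some $\kappa>1$ depending only on the $p_j$. Choose $s_0$ with
$Cs_0^{\kappa-1}<1$. Then $s\le s_0$ forces $s=0$, and \eqref{eq:whole} gives convergence
in norm.
\end{proof}

\section{Near-extremizers are connected to Gaussians}\label{sec:path}

The next lemma is a form of heat flow monotonicity \cite{CLL}, \cite{BCCT}. As in
\cite{AF}, it comes from Ball's convolution inequality \cite[Lemma 6.1]{BCCT}, whose
proof we include.

\begin{lemma}\label{lem:path}
Let $\bff$ be nonnegative and normalized. There is a norm-continuous path
$(\bff^t)_{0\le t\le1}$ of nonnegative normalized triples with $\bff^0=\bff$,
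$\bff^1=\Phi$, and $\Lambda(\bff^t)\ge\Lambda(\bff)$ for all $t$.
\end{lemma}

\begin{proof}
For nonnegative normalized $\bff,\bg$ define the nonnegative normalized triple
$\bff\diamond\bg$ by
\[
(\bff\diamond\bg)_j=(f_j^{p_j}*g_j^{p_j})^{1/p_j}.
\]
The $L^{p_j}$ norm of $y\mapsto f_j(y)g_j(z_j-y)$ is $(\bff\diamond\bg)_j(z_j)$. So
Tonelli's theorem, and \eqref{eq:tri} applied to the inner integral, give
\begin{equation}\label{eq:ball}
\Lambda(\bff)\Lambda(\bg)
=\int_\Sigma\int_\Sigma\prod_{j=1}^3f_j(x_j)g_j(z_j-x_j)\,d\mu(x)\,d\mu(z)
\le\Lambda(\bff\diamond\bg).
\end{equation}
Let $D_t$ be the affine symmetry $(D_t\bff)_j(y)=t^{-d/p_j}f_j(y/t)$, and for $0<t<1$ put
\[
\bff^t=(D_{1-t}\bff)\diamond(D_t\Phi).
\]
Then $\Lambda(\bff^t)\ge\Lambda(\bff)\Lambda(\Phi)=\Lambda(\bff)$ by \eqref{eq:ball}.

To check continuity, write $\varphi=f_j^{p_j}$, $\psi=\Phi_j^{p_j}$, and
$\varphi_t(y)=t^{-d}\varphi(y/t)$, with $\psi_t$ defined likewise. Then
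$(f^t_j)^{p_j}=\varphi_{1-t}*\psi_t$. Dilation is continuous in $L^1$, and
$\varphi_t,\psi_t$ are approximate identities as $t\to0$. Hence $\varphi_{1-t}*\psi_t$ is
continuous in $L^1$ for $0<t<1$, with limits $\varphi$ at $t=0$ and $\psi$ at $t=1$.
Continuity of $f_j^t$ in $L^{p_j}$ follows, because
$|a-b|^{p_j}\le|a^{p_j}-b^{p_j}|$ for $a,b\ge0$.
\end{proof}

\section{Precompactness for nonnegative functions}\label{sec:precompact}

\begin{proposition}\label{prop:nonneg}
If $(\bff_n)$ is a nonnegative extremizing sequence, there are affine symmetries $S_n$
such that $S_n\bff_n\to\Phi$ in norm.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:equality} it suffices to show that $\dist(\bff_n,\cG)\to0$.
Otherwise, along a subsequence, $\dist(\bff_n,\cG)\ge\eps$ for some $\eps\in(0,s_0)$.
The path of Lemma~\ref{lem:path} starting at $\bff_n$ ends in $\cG$, so it contains a point
$\bg_n$ with
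\begin{equation}\label{eq:stop}
\dist(\bg_n,\cG)=\eps .
\end{equation}
As $\Lambda(\bff_n)\le\Lambda(\bg_n)\le1$, the $\bg_n$ form a nonnegative extremizing
sequence. Affine symmetries preserve these properties, and $\cG$ is the orbit of $\Phi$, so we
may assume that $\norm{\bg_n-\Phi}\le s_0$.

Pass to a subsequence with $\bg_n\rightharpoonup\bG$. Then $\norm{\bG-\Phi}\le s_0$, so
$\norm{G_j}_{p_j}\ge1-s_0$ for each $j$. By Proposition~\ref{prop:gap}, $\bg_n\to\bG$ in
norm. Thus $\bG$ is a nonnegative extremizer, that is, $\bG\in\cG$. This contradicts
\eqref{eq:stop}.
\end{proof}

\section{Extension to complex-valued functions}\label{sec:complex}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $(\bff_n)$ be an extremizing sequence, and write $f_{j,n}=a_{j,n}|f_{j,n}|$ with
$|a_{j,n}|\equiv1$. The triples $(|f_{j,n}|)_j$ also form an extremizing sequence. By
Proposition~\ref{prop:nonneg} we may assume, after affine symmetries, that
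$|f_{j,n}|\to\Phi_j$ in $L^{p_j}$. Changing $\bff_n$ by $o(1)$ in norm, we may further
assume that $f_{j,n}=a_{j,n}\Phi_j$.

We first locate a frequency, as is done in linearity testing \cite{BCHKS}. By the
Cauchy--Schwarz inequality and Plancherel's theorem,
\[
A|\Lambda(\bff_n)|\le\norm{f_{1,n}*f_{2,n}}_2\norm{f_{3,n}}_2
\le\norm{\widehat{f_{1,n}}}_\infty\norm{\Phi_2}_2\norm{\Phi_3}_2 .
\]
So after modulations, $|\int a_{1,n}\Phi_1|\ge c$ for large $n$. Pass to a subsequence
along which each $a_{j,n}$ has a weak$^*$ limit $a_j$ in $L^\infty(\R^d)$. Then
$a_1\ne0$ on a set of positive measure.

The measure $d\nu=\prod_j\Phi_j(x_j)\,d\mu$ is a probability measure on $\Sigma$ with the
same null sets as $\mu$. For any ordering $(i,j,k)$ of the indices,
\[
\int_\Sigma\big|a_{i,n}(x_i)a_{j,n}(x_j)-\overline{a_{k,n}(x_k)}\big|^2\,d\nu
=2-2\operatorname{Re}\Lambda(\bff_n)\longrightarrow0 .
\]
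Because $x_i,x_j$ are coordinates on $\Sigma$, testing against product functions shows that
$a_{i,n}(x_i)a_{j,n}(x_j)\to a_i(x_i)a_j(x_j)$ weak$^*$ in $L^\infty(\mu)$, hence weakly
in $L^2(\nu)$. Similarly $a_{k,n}(x_k)\rightharpoonup a_k(x_k)$ in $L^2(\nu)$. Therefore
\[
a_i(x_i)a_j(x_j)=\overline{a_k(x_k)}\qquad\text{for almost every }x\in\Sigma .
\]
Two of these three identities combine to give
\[
|a_1(x_1)|=|a_2(x_2)|\,|a_3(x_3)|=|a_1(x_1)|\,|a_3(x_3)|^2 .
\]
Since $x_1,x_3$ are coordinates and $a_1\ne0$ on a set of positive measure, Fubini's
theorem gives $|a_3|=1$ almost everywhere. In the same way $|a_2|=1$, and then $|a_1|=1$.

Thus the unit vectors $f_{j,n}$ converge weakly in $L^{p_j}$ to the unit vector
$a_j\Phi_j$. Since $1<p_j<\infty$, they converge in norm \cite[Theorem 2.11]{LL}. This
proves Proposition~\ref{prop:main}, and with it Theorem~\ref{thm:main}.
\end{proof}

\end{document}
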